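# A tight cubic bound on noisy EPR states for nonlocal games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that doubly exponentially many copies of a noisy EPR state suffice to play a binary nonlocal game within $\epsilon$ of its mono-state value. The best later bound is polynomial in the number $t$ of answers and in $1/\epsilon$, with a large exponent. This paper determines the optimal exponent of $1/\epsilon$. For every noisy EPR state and every game, $O(\epsilon^{-3}\log^{13}(t/\epsilon))$ copies suffice, whatever the number of questions. Conversely, for every $\delta>0$ and all sufficiently weak depolarizing noise, some games with $\mathrm{poly}(1/\epsilon)$ answers require $\epsilon^{-3+\delta}$ copies.

## 1 Introduction

In a two-player one-round game $G$, a referee sends random questions to two non-communicating players and applies a predicate to the questions and answers. With unlimited perfect entanglement, the value of a game cannot be approximated by any algorithm [JNV+20]. Yao [Yao19] introduced *mono-state games* $(G,\psi)$, in which the players may share only copies of a fixed state $\psi$. Let $\omega_D(G,\psi)$ be the best winning probability with $D$ copies, and let $\omega^*(G,\psi)=\sup_D\omega_D(G,\psi)$. A *noisy EPR state* is a two-qubit state with maximally mixed marginals and maximal correlation $\rho<1$ [Bei13]. The main example is the depolarized EPR state $\psi_\rho=\rho\,|\mathrm{EPR}\rangle\langle\mathrm{EPR}|+(1-\rho)\mathbb 1/4$.

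How large must $D$ be to guarantee $\omega_D\ge\omega^*-\epsilon$? For binary games with $s$ questions, Yao gave the bound $\exp(\mathrm{poly}(s,\exp(\mathrm{poly}(\frac1\epsilon,\frac1{1-\rho}))))$, by adapting the theory of non-interactive simulation [GKS16, GKR18]. Qin and Yao [QY21] allowed any number $t$ of answers. Dong et al. [DFN+24] obtained $\mathrm{poly}(s)\exp(\mathrm{poly}(t))$ at fixed accuracy. The best bound we know is due to Dong, Jiang, Qin, Yao and Zhou [DJQ+26, Theorem 3.1]:
$$D=O\big(k^{16}\max\{t^2\epsilon^{-2},\,t\epsilon^{-6}\}\big),\qquad k=O_\psi\big(\epsilon^{-14}\log^2(2t)\big)^{1/\gamma},$$
where $\gamma>0$ is an absolute constant. Wang [Wan26] proved polynomial bounds for classical sources. Kundu and Lalonde [KL26] bounded from below the number of noisy copies needed in communication protocols.

### Our contribution

**Theorem (Main result, informal).** *For any noisy EPR state, $\epsilon^{-3}\,\mathrm{polylog}(t/\epsilon)$ copies suffice to play any game with $t$ answers within $\epsilon$ of its value. The statement is false with any exponent smaller than $3$.*

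Compared with [DJQ+26], the dependence on $t$ improves exponentially and the exponent of $1/\epsilon$ becomes optimal.

### 1.1 Proof overview

The upper bound builds on three ideas from [DJQ+26]: smoothing the square roots of measurement operators, hashing qubits ("Pauli folding"), and applying polynomial inequalities to averaged traces. The following steps remove the losses.

- **Smoothing.** The mass lost in smoothing a square root is recycled. This gives Kraus operators of effective degree $d\approx1/\epsilon$.
- **Invariance.** We fold over $\mathbb Z_4$ and represent random collisions by a complex random variable concentrated at $1$. Traces of three or four operators then change by about $d^2/D$.
- **Rounding.** A spectral argument shows that normalization also costs $d^2/D$, rather than its square root.

For the lower bound, we force Alice to measure sums of about $1/\epsilon$ Pauli operators so accurately that she can apply their parities coherently. An interference test forces two such parities to commute, except with probability about $\epsilon$. On $D$ qubits they collide with probability about $\epsilon^{-2}/D$ or more.

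### 1.2 Organization of the paper

Section 2 fixes notation. Section 3 derives the main results from lemmas proved later, and Section 4 lists open questions. Sections 5–8 prove the lemmas for the upper bound, and Sections 9–10 those for the lower bound.

## 2 Preliminaries

### 2.1 Operators and noisy EPR states

Let $\tau$ be the normalized trace. For a block matrix, $\tau$ is the sum of the normalized traces of the diagonal blocks. Put $\langle X,Y\rangle=\tau(X^\dagger Y)$ and $\|X\|_p=\tau(|X|^p)^{1/p}$.

A column $V=(V_{a,j})$ with $V^\dagger V\le1$ defines a *sub-measurement*, with operator $\sum_jV_{a,j}^\dagger V_{a,j}$ for answer $a$. Completing a sub-measurement to a measurement can only increase the winning probability. Pauli strings are written $P_u$, with $u\in(\mathbb Z_2^2)^n$.

**Fact 2.1** ([HH96]; [Yao19, Section 7] for $\rho$). A two-qubit state with maximally mixed marginals is, up to local unitaries, an EPR state subjected to a random Pauli error. The law $\pi$ of the error is the spectrum of the state. After transposing Bob's operators, the probability of a pair of outcomes is
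$$\mathbb E_{e\sim\pi^{\otimes n}}\,\tau(AP_eBP_e)=\langle A,N_cB\rangle,\qquad N_cP_u=\Big(\prod_kc_{u_k}\Big)P_u .$$
Here $c_0=1$. The other three entries of $c$ are the Fourier coefficients of $\pi$, and they range over a tetrahedron in $[-1,1]^3$. Their largest modulus $\|c\|$ equals $\rho$.

We write $\eta=1-\rho$, and $\lambda$ for the smallest nonzero eigenvalue of the state. For $\psi_\rho$ we have $\lambda=\eta/4$. Throughout, $L=2+\ln(t/\epsilon)$.

### 2.2 The lifted Pauli algebra and folding

For $u=(a_k,b_k)_k$ and $v=(a'_k,b'_k)_k$ in $(\mathbb Z_4^2)^n$, let $[u,v]=\sum_k(b_ka'_k-a_kb'_k)$. Let $|u|$ be the number of nonzero coordinates of $u$. Let $\mathcal A$ be the finite-dimensional C\*-algebra with a unitary basis $W_u$ satisfying
$$W_uW_v=\mathrm i^{[u,v]}W_{u+v},\qquad\tau(W_u)=\mathbb 1[u=0].$$
Define the following maps, which act entrywise on matrices over $\mathcal A$:
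$$\alpha_zW_u=\mathrm i^{z\cdot u}W_u,\quad\beta_eW_u=(-1)^{[e,u]}W_u,\quad\Delta W_u=|u|W_u,\quad T_s=e^{-s\Delta}.$$
The maps $\alpha_z$ and $\beta_e$ are trace-preserving automorphisms.

In each coordinate, the elements $\frac{1+\mathrm i}2W_u+\frac{1-\mathrm i}2W_{-u}$ for $u=(1,0)$ and $u=(0,1)$ are anticommuting Hermitian unitaries. Sending the Pauli matrices $X,Z$ to them embeds the $n$-qubit algebra in $\mathcal A$ and preserves the trace. On this subalgebra, $\beta_e$ is conjugation by $P_e$ and $T_s$ is depolarizing noise.

The matrices $w(a,b)=\mathrm i^{ab}X^aZ^b$ obey the same multiplication rule as the $W_u$. For $h:[n]\to[D]$ and uniform $z\in(\mathbb Z_4^2)^n$, define the *folding map*
$$\Phi(W_u)=\mathrm i^{z\cdot u}\bigotimes_{q=1}^Dw\Big(\sum_{k:h(k)=q}u_k\Big).$$
For every $h$ and every Pauli error $e'$ on $D$ qubits,
$$\Phi(X^\dagger)=\Phi(X)^\dagger,\qquad\mathbb E_z\langle\Phi X,\Phi Y\rangle=\langle X,Y\rangle,\qquad P_{e'}\Phi(X)P_{e'}=\Phi(\beta_{e'\circ h}X).\tag{1}$$

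Suppose that $[n]$ and $[D]$ are split into at most four corresponding classes, and each class of $[D]$ has at least $\lambda D/2$ elements. We call $h$ *balanced* if it sends each coordinate independently to a uniform element of the corresponding class.

### 2.3 Miscellaneous

**Fact 2.2.** Let $f$ be analytic with $|f|\le e^{O(L)}$ on the closed unit disc and $|f|=O(1)$ on $[0,\frac12]$. Then $|f(w)|=O(1)$ for $|w|\le L^{-2}$. In particular $|f'(0)|=O(L^2)$.

*Proof.* A Taylor polynomial of degree $O(L)$ approximates $f$ within $1$ on $|w|\le\frac12$. The disc $|w|\le L^{-2}$ lies in a Bernstein ellipse for $[0,\frac12]$ with parameter $1+O(1/L)$. Bernstein's inequality bounds the polynomial there. ∎

**Fact 2.3** ([FKN02], applied to $\operatorname{sign}\ell$). If $\ell=\sum_qa_qx_q$ on the uniform cube satisfies $\mathbb E(|\ell|-1)^2\le\delta$, then $\mathbb E(\ell\mp x_q)^2=O(\delta)$ for some $q$ and some sign.

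## 3 Main results

**Theorem 3.1.** Let $\psi$ be a noisy EPR state with maximal correlation $1-\eta$ and smallest nonzero eigenvalue $\lambda$. For every game $G$ with at most $t$ answers per player and every $\epsilon\in(0,1)$, we have $\omega_D(G,\psi)\ge\omega^*(G,\psi)-\epsilon$ for some
$$D=O\!\left(\frac{L^{13}}{\lambda\,\eta^2\,\epsilon^3}\right).$$
The implied constant is absolute.

*Proof.* Take any strategy on $n$ copies. It suffices to lose $O(\epsilon)$ on each pair of questions.

- **Smoothing.** Apply Lemma 5.1 to each measurement with $\gamma=\epsilon\eta/L^3$, so that $\kappa=\Theta(\epsilon\eta/L^4)$. By Lemma 5.2, the resulting sub-measurements lose $O(\epsilon)$.

- **Folding and rounding.** The players share uniform $h:[n]\to[D]$ and $z$. Each replaces the column for their own question by its rounded folding, as defined in Section 8.

- **Conditioning on the noise.** Let $e'\sim\pi^{\otimes D}$ be the physical errors, with empirical distribution $\hat\pi$, and put $e=e'\circ h$. Except with probability $4e^{-\lambda D/8}$, each error in the support of $\pi$ occurs at least $\lambda D/2$ times. Conditioned on such an $e'$ and on $e$, the map $h$ is balanced. By (1) and Lemma 8.1, the conditional winning probability is at least that of the smoothed strategy under the error $e$, minus $O(\epsilon)$.

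- **Averaging.** Given $e'$, we have $e\sim\hat\pi^{\otimes n}$. Since $\mathbb E\|\hat\pi-\pi\|_1=O(D^{-1/2})$, Lemma 5.2 lets us replace $\hat\pi$ by $\pi$ at cost $O(L^2/(\eta\sqrt D))=O(\epsilon)$.

Finally, fix the best value of $(h,z)$. ∎

For depolarized EPR states the bound is $O(L^{13}(\eta\epsilon)^{-3})$. In general one can remove $\lambda$ by first adding depolarizing noise of strength $\epsilon\eta/L^2$. By Lemma 5.2 this costs $O(\epsilon)$, and it gives $D=O(L^{15}\eta^{-3}\epsilon^{-4})$.

**Theorem 3.2.** There is an absolute constant $C$ with the following property. For every $\delta>0$ there is $\eta_0>0$ such that, for every $\rho\in(1-\eta_0,1)$ and all sufficiently small $\epsilon$, some game $G$ with at most $\epsilon^{-C}$ answers satisfies
$$\omega_D(G,\psi_\rho)<\omega^*(G,\psi_\rho)-\epsilon\qquad\text{for all }D\le\epsilon^{-3+\delta}.$$

*Proof.* We may assume that $\delta$ is small and $D=\lfloor\epsilon^{-3+\delta}\rfloor$. The correlations obtainable from $D$ copies and shared randomness form a compact convex set. Lemma 9.1, with $\delta/7$ in place of $\delta$, gives a finite-copy correlation $p$ that differs from each of them by more than $\epsilon$ on some pair of questions. By the minimax theorem, there are a question distribution and a randomized predicate on which $p$ beats all of them by more than $\epsilon$.

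To make the predicate deterministic, append independent uniform indices $i,j\in[N]$ to the two questions. For each $(i,j)$, fix an independent sample of the predicate. For a fixed strategy, Hoeffding's inequality bounds the probability of any fixed deviation of its value by $e^{-\Omega(N^2)}$. The $D$-copy strategies have nets of size $e^{O(N)}$. Hence for large $N$ some choice of samples preserves the strict gap. ∎

## 4 Open questions

The games in Theorem 3.2 have $\mathrm{poly}(1/\epsilon)$ answers. For binary games the exponent is at most $3$, and it may be smaller. The lower bound also approaches $3$ only as the noise weakens, so the exact exponent for an individual state remains open. We have not optimized the powers of $L$, $\eta$ and $\lambda$.

## 5 Smoothing measurements

This section proves the following lemma, together with a continuity estimate.

**Lemma 5.1.** Let $\{A_a\}$ be a measurement on $n$ qubits with at most $t$ outcomes. Let $0<\gamma<1$ and $\kappa=\gamma/(7L)$. There are $s=O(L\gamma)$ and a column $V=(V_{a,j})$ such that
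$$\sum_jV_{a,j}^\dagger V_{a,j}\le T_sA_a,\qquad\tau(1-V^\dagger V)\le e^{-6L},\qquad\|T_{-\kappa}V\|_\infty=O(\sqrt L).$$

*Proof.* Consider a sub-measurement $\{R_a\}$ of mass $m=\sum_a\tau(R_a)\ge e^{-6L}$, and put $f_a=T_sR_a$. By convexity, $S(s)=\sum_a\tau(f_a\ln f_a)$ lies in $[-m\ln(t/m),0]\subseteq[-7Lm,0]$. Moreover,
$$-S'(s)=\sum_a\langle\ln f_a,\Delta f_a\rangle\ge4\sum_a\langle\sqrt{f_a},\Delta\sqrt{f_a}\rangle .$$
This is the Stroock–Varopoulos inequality [BDR20]. It follows by expanding $f_a$ and its one-qubit Pauli conjugates in their eigenbases and using $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$.

Hence for some $s\in(0,\gamma)$ the last sum is at most $7Lm/(4\gamma)$. Put
$$K_a=T_\kappa\sqrt{f_a},\qquad R'_a=T_{s+\kappa}R_a-K_a^2.$$
The Kadison–Schwarz inequality gives $R'_a\ge0$. The new mass is at most $2\kappa\cdot7Lm/(4\gamma)=m/2$.

Start from $R_a=A_a$ and repeat. After $O(L)$ rounds the mass is below $e^{-6L}$, and
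$$T_sA_a=\sum_iT_{s_i}(K_{a,i}^2)+R_a$$
with $s=O(L\gamma)$ and $s_i\ge0$. Each $T_{s_i}$ is a mixture $\sum_ep_{i,e}\beta_e$. Take the blocks of $V$ to be $\sqrt{p_{i,e}}\,\beta_e(K_{a,i})$. Each round contributes at most $1$ to $(T_{-\kappa}V)^\dagger T_{-\kappa}V$. ∎

**Lemma 5.2.** Let $\{A_a\},\{B_b\}$ be sub-measurements with at most $t$ outcomes, and let $F(c)=\sum_{(a,b)\in\mathrm{Win}}\langle A_a,N_cB_b\rangle$ for a set $\mathrm{Win}$ of pairs. If $c,c'$ lie in the tetrahedron and $\|c\|\le1-\eta$, then $|F(c)-F(c')|=O(L^2\|c-c'\|/\eta)$.

*Proof.* On the tetrahedron, $0\le F\le1$. For complex $c$ with $\|c\|\le1$, Cauchy–Schwarz gives $|F(c)|\le\sum_{a,b}\|A_a\|_2\|B_b\|_2\le t$.

Let $c''$ be a point of the tetrahedron with $\|c''\|\le1-\eta/2$, and let $v$ be a vertex. Apply Fact 2.2 to $w\mapsto F(c''+w\eta(v-c'')/4)$. The derivative of $F$ in the direction $v-c''$ is then $O(L^2/\eta)$. Differences of vertices span $\mathbb R^3$, so the gradient obeys the same bound. This proves the claim when $\|c-c'\|\le\eta/2$. Otherwise the claim is trivial. ∎

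## 6 Regular operators

Call a matrix $X$ over $\mathcal A$ *regular* if for every even $p$ we have $\|T_{-c_p\kappa}X\|_p\le e^{C_pL}$, where the positive constants $c_p,C_p$ depend only on $p$. The columns of Lemma 5.1 and their images under $\beta_e$ are regular. We perform only a bounded number of operations on them, so all constants remain absolute.

**Lemma 6.1.**
1. Sums, adjoints and products of regular matrices are regular.
2. Given the regularity constants and any constant $C_1$, there is a map $X\mapsto X^\circ$, which is a real function of $\Delta$, such that for regular $X$, $p\in\{2,4\}$ and all $s\ge0$,
$$\|X-X^\circ\|_p\le e^{-C_1L},\qquad\|T_{-s}X^\circ\|_p\le\exp O(L+Ls^2/\kappa^2).$$

The proof needs a multiplier inequality. Write $X=\sum_uX[u]$ for the expansion in the basis $W_u$. Given $u_1,\dots,u_r$, the *type* of coordinate $k$ is $u^{(k)}=(u_{1,k},\dots,u_{r,k})$.

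**Lemma 6.2.** Fix even $p_1,\dots,p_r$ with $\sum_j1/p_j=1$. There is a constant $C$ such that, whenever the complex functions $\zeta_k$ on types satisfy $\zeta_k(0)=0$ and $|\zeta_k|\le s/C$,
$$\Big|\sum_{u_1,\dots,u_r}\tau\big(X_1[u_1]\cdots X_r[u_r]\big)\prod_ke^{\zeta_k(u^{(k)})}\Big|\le\prod_j\|T_{-s}X_j\|_{p_j}.$$

*Proof.* By Hölder's inequality, it suffices to find jointly random Fourier multipliers $M_j$ with
$$\mathbb E\|M_jX\|_{p_j}^{p_j}\le\|X\|_{p_j}^{p_j}\ \text{ for all }X,\qquad\mathbb E\prod_jM_j(u_j)=e^{-s\sum_j|u_j|}\prod_ke^{\zeta_k(u^{(k)})}.$$
These requirements are compatible with independent composition. So we may work in one coordinate and assume that $s$ is small.

*A one-coordinate bound.* Let $p$ be even. Let $X_0=\mathbb E_z\alpha_zX$, averaged in this coordinate, and put $g=\|X\|_p^p-\|X_0\|_p^p$. We claim that each multiplier $M$ with $M(0)=1$ and $|M|\le2$ satisfies
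$$\|MX\|_p^p\le\|X\|_p^p+O_p(g).\tag{2}$$
First let $X$ be Hermitian. The function
$$\|X\|_p^p-\operatorname{Re}\tau(\alpha_{z_1}X\cdots\alpha_{z_p}X)$$
is nonnegative and has mean $g$ on a set of size $16^p$. Hence it is $O_p(g)$ everywhere. Write $M=\sum_zc_z\alpha_z$, with $\sum c_z=1$ and $\sum|c_z|\le32$, and expand $\|MX\|_p^p$. Reversing $z_2,\dots,z_p$ preserves the coefficient $\bar c_{z_1}c_{z_2}\cdots c_{z_p}$ and conjugates the trace. So only the real parts of the traces contribute, and (2) follows.

For general $X$, apply this to its Hermitian dilation. This bounds $\|MX\|_p^p+\|M(X^\dagger)\|_p^p$ by $2\|X\|_p^p+O_p(g)$. Then (2) follows from $\|M(X^\dagger)\|_p\ge\|X_0\|_p$.

*The multipliers.* For types, write $v'\preceq v$ if $v'$ arises from $v$ by zeroing some entries. Möbius inversion gives $e^{\zeta(v)}=1+\sum_{0\ne v'\preceq v}m(v')$, with $b=\sum_{v'}|m(v')|=O_r(s/C)$.

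With probability $1-b$, set all functions $\xi_j$ to zero. With probability $|m(v')|$, let their only nonzero values be $\xi_j(v'_j)$ for $v'_j\ne0$. Choose these values as uniform phases conditioned to have product $m(v')/|m(v')|$. Every proper nonempty subproduct has mean zero, so $\mathbb E\prod_j(1+\xi_j(v_j))=e^{\zeta(v)}$.

Take $M_j=T_s\circ(1+\xi_j)$. Convexity gives $\|T_sX\|_p^p\le\|X\|_p^p-(1-e^{-s})g$. Together with (2),
$$\mathbb E\|M_jX\|_p^p\le\|X\|_p^p-(1-b)(1-e^{-s})g+O_p(bg).$$
This is at most $\|X\|_p^p$ when $C$ is large. ∎

*Proof of Lemma 6.1.* For item 1, only products need an argument. Expand $\|T_{-s}(XY)\|_p^p$ as a weighted trace of $2p$ factors. Lemma 6.2 gives $\|T_{-s}(XY)\|_p\le\|T_{-Cs}X\|_{2p}\|T_{-Cs}Y\|_{2p}$, with $C$ depending only on $p$.

For item 2, we first show that $T_w$ contracts the $4$-norm when $|\arg w|\le\pi/3$. (This angle appears in [Kri11]. For the $2$-norm the claim is immediate.) Let $J(Y)=YY^\dagger Y$. After differentiating $\|T_{sw}X\|_4^4$ in $s$, it suffices to show that $\langle J(Y),\Delta Y\rangle$ has argument at most $\pi/6$ in modulus.

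This number is a positive combination of terms $\langle J(Y)-J(\alpha_zY),Z\rangle$ with $Z=Y-\alpha_zY$. Each term is an integral, over $Y'$ on a segment, of
$$\|ZY'^\dagger\|_2^2+\|Y'^\dagger Z\|_2^2+\tau\big((Y'^\dagger Z)^2\big).$$
The modulus of the third summand is at most either of the other two. This gives the angle $\arcsin\frac12=\pi/6$.

Two bounds follow for $p\in\{2,4\}$. Cauchy's formula gives $\|\Delta^kT_{\kappa'}\|_{p\to p}\le k!(2/\kappa')^k$. The identity
$$e^{sx-x^2}=\frac1{2\mathrm i\sqrt\pi}\int e^{(w+s)^2/4}e^{-wx}\,dw,$$
with the contour along the rays $\arg w=\pm\pi/3$, gives $\|e^{s\Delta-\Delta^2/d^2}\|_{p\to p}\le e^{O(1+d^2s^2)}$.

Write $X=T_{\kappa'}X'$ with $\kappa'=\Theta(\kappa)$ and $\|X'\|_p\le e^{O(L)}$. Let $R$ be an integer of the order of a large constant times $L$. Put $d^2=16R/\kappa'^2$ and $y=\Delta^2/d^2$, and define
$$X^\circ=e^{-y}\sum_{j<R}\frac{y^j}{j!}X.\qquad\text{Then}\qquad X-X^\circ=\frac{y^R}{(R-1)!}\int_0^1v^{R-1}e^{-vy}X\,dv .$$
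For $j\le R$, the Cauchy bound gives $\|y^jT_{\kappa'}\|_{p\to p}/j!\le2^{-j}$. Both estimates follow. ∎

## 7 An invariance principle for folding

In Sections 7 and 8, $h$ is balanced and $D\ge CL^5/(\lambda\kappa^2\epsilon)$ for a large constant $C$. This holds with the parameters of Theorem 3.1.

**Lemma 7.1.** Let $r\in\{3,4\}$. Let $X_1,\dots,X_r$ be regular, with $|\tau(\alpha_{z_1}X_1\cdots\alpha_{z_r}X_r)|=O(1)$ for all $z_1,\dots,z_r$. Then
$$\mathbb E_{h,z}\,\tau(\Phi X_1^\circ\cdots\Phi X_r^\circ)=\tau(X_1\cdots X_r)+O(\epsilon).$$

*Proof.* Use Hölder exponents $(2,4,4)$ or $(4,4,4,4)$. For large $C_1$ in Lemma 6.1, replacing each $X_j$ by $X_j^\circ$ changes the traces in the hypothesis by $O(\epsilon)$.

Let $e_k$ be the class of coordinate $k$. Introduce a variable $\mu_e(v)$ for each class $e$ and each nonzero type $v$, and set $\mu_e(0)=1$. Define
$$F(\mu)=\sum_{u_1,\dots,u_r}\tau\big(X^\circ_1[u_1]\cdots X^\circ_r[u_r]\big)\prod_k\mu_{e_k}(u^{(k)}).$$
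This is a polynomial in $O(1)$ variables, and $F(\mathbf 1)=\tau(X_1\cdots X_r)+O(\epsilon)$.

*Collisions as moments.* Averaging over $z$ keeps only the terms with $\sum_ju_j=0$. By the multiplication rule, folding multiplies such a term by a product of phases, one for each bucket $h^{-1}(q)$. The phase $\chi(\mathbf m)$ of a bucket depends only on its multiset $\mathbf m$ of nonzero types. It equals $1$ when $|\mathbf m|\le1$.

Let $N$ be the number of nonzero types. Put $g(v)=3Ne^{\mathrm i\phi_v}$, where $\phi$ has the following density with respect to the uniform measure on the torus:
$$1+2\operatorname{Re}\sum_{\mathbf m\ne0}\chi(\mathbf m)(3N)^{-|\mathbf m|}e^{-\mathrm i\mathbf m\cdot\phi}.$$
The density is nonnegative because $(1-\frac1{3N})^{-N}\le\frac32$. By construction, $\mathbb E\prod_vg(v)^{\mathbf m(v)}=\chi(\mathbf m)$.

Give each bucket an independent copy of $g$, and let $\bar g_e$ be the average over the buckets of class $e$. Averaging over $h$ first shows that the left side of the lemma is exactly $\mathbb E F(\bar g)$. Also $\mathbb E\bar g=\mathbf 1$, and Hoeffding's inequality gives
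$$\Pr[\|\bar g-\mathbf 1\|_\infty\ge y]\le O(1)\,e^{-\Omega(\lambda Dy^2)}.\tag{3}$$

*A global bound.* Put $y=\|\mu-\mathbf 1\|_\infty$. Lemmas 6.1 and 6.2 give
$$|F(\mu)|\le\exp O(L+Ly^2/\kappa^2).\tag{4}$$
For $y\le\frac12$, take $\zeta=\ln\mu$. For larger $y$, use the maximum principle on the polydisc $|\mu_e(v)|\le1+y$. On its distinguished boundary, $|\ln\mu|=O(y)$.

*A local bound.* Make the invertible affine change of variables
$$\mu_e(v)=1+\sum_{z\ne0}\theta_{e,z}(\mathrm i^{z\cdot v}-1).$$
For small real $\theta\ge0$, the value $F(\mu)$ is an average of traces $\tau(\alpha_{z_1}X_1^\circ\cdots\alpha_{z_r}X_r^\circ)$, so it is $O(1)$. For complex $\theta=O(\kappa)$ it is $e^{O(L)}$, by (4). Applying Fact 2.2 to one variable at a time gives $|F|=O(1)$ for $y\le2y_0$, where $y_0=\Theta(\kappa/L^2)$.

*Conclusion.* By Cauchy's estimates, $F$ differs from its linear Taylor polynomial at $\mathbf 1$ by $O(y^2/y_0^2)$ when $y\le y_0$. When $y>y_0$, the same holds after adding the right side of (4). The linear term has mean zero, so (3) yields
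$$|\mathbb EF(\bar g)-F(\mathbf 1)|\le O\Big(\frac1{\lambda Dy_0^2}\Big)+e^{O(L)-\Omega(\lambda Dy_0^2)}=O(\epsilon).\qquad∎$$

## 8 Rounding

For a column $V$, write $H_V=\begin{pmatrix}0&V^\dagger\\V&0\end{pmatrix}$. Let $g(x)=\sin(\pi x/2)$. Since $g$ is odd and bounded by $1$, we have $g(\Phi H_V^\circ)=H_{\tilde V}$ for a column $\tilde V$ with $\tilde V^\dagger\tilde V\le1$. We call $\tilde V$ the *rounded folding* of $V$. By (1), conjugating $\tilde V$ by $P_{e'}$ amounts to replacing $V$ by $\beta_{e'\circ h}V$.

**Lemma 8.1.** Let $V,V'$ be columns from Lemma 5.1, possibly acted on by some $\beta_e$. Let $\mathcal C$ be the projection that keeps the blocks of $VV'^\dagger$ belonging to winning answer pairs. Then
$$\mathbb E\|\mathcal C(\tilde V\tilde V'^\dagger)\|_2^2\ge\|\mathcal C(VV'^\dagger)\|_2^2-O(\epsilon).$$

The two squared norms are the winning probabilities after and before folding.

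*Proof.* Include the expectation over $(h,z)$ in all inner products, so that $\Phi$ is an isometry. Put $H=H_V$ and $\tilde H=\Phi H^\circ$. Let $\xi,\xi'$ be regular, with $2$-norm at most $1$ and operator norm at most $t^2$. We claim that
$$\|g(\tilde H)\Phi\xi-\Phi(H\xi)\|_2^2=O(\epsilon),\qquad\langle\Phi\xi',g(\tilde H)\Phi\xi\rangle=\langle\xi',H\xi\rangle+O(\epsilon).\tag{5}$$

Split $\xi$ into the regular parts $\xi_0=\xi-H^2\xi$ and $\xi_{\pm1}=(H^2\pm H)\xi/2$. Since $\|H^3-H\|_2^2\le2e^{-6L}$, we have $\|(H-\nu)\xi_\nu\|_2=O(\epsilon)$ for $\nu\in\{0,\pm1\}$.

Because $\|H\|_\infty\le1$, Lemma 7.1 applies to $\tau(\xi_\nu^\dagger HH\xi_\nu)$ and to $\tau(\xi'^\dagger_{\nu'}H\xi_\nu)$. Expanding the square gives
$$\|(\tilde H-\nu)\Phi\xi_\nu^\circ\|_2^2=O(\epsilon).\tag{6}$$
The first part of (5) follows, because $g$ is Lipschitz and $g(\nu)=\nu$.

For the second part, write $g(x)=\ell(x)+(x-\nu')q(x)(x-\nu)$. Here $\ell$ is the affine interpolant of $g$ at $\nu,\nu'$ (the tangent if they coincide), and $|q|\le\frac12\|g''\|_\infty$. In $\langle\Phi\xi'^\circ_{\nu'},g(\tilde H)\Phi\xi^\circ_\nu\rangle$, the term with $q$ is $O(\epsilon)$, by (6) on both sides. The affine term equals $\langle\xi'_{\nu'},H\xi_\nu\rangle+O(\epsilon)$, by Lemma 7.1. Summing over $\nu,\nu'$ proves (5). The same argument applies to right multiplication by $H'=H_{V'}$.

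Let $E$ be the block matrix whose only nonzero block is an identity in the top left corner. Then $HEH'$ is $VV'^\dagger$, and $\tilde\Psi=g(\tilde H)\Phi(E)g(\tilde H')$ is $\tilde V\tilde V'^\dagger$. The matrix $\xi=\mathcal C(HEH')$ is a sum of at most $t^2$ corners of $VV'^\dagger$, so it satisfies the hypotheses of (5). Put
$$x=g(\tilde H)\Phi\xi,\quad x_0=\Phi(H\xi),\quad y=\Phi(E)g(\tilde H'),\quad y_0=\Phi(EH').$$
Then (5) gives
$$\langle\Phi\xi,\tilde\Psi\rangle=\langle x,y_0\rangle+\langle x_0,y\rangle-\langle x_0,y_0\rangle+\langle x-x_0,y-y_0\rangle=\|\xi\|_2^2+O(\epsilon).$$
Therefore $\|\mathcal C\tilde\Psi\|_2^2\ge2\operatorname{Re}\langle\Phi\xi,\tilde\Psi\rangle-\|\xi\|_2^2=\|\xi\|_2^2-O(\epsilon)$. ∎

## 9 A correlation that needs many copies

From now on the state is $\psi_\rho$, and $\mathcal T$ multiplies $P_u$ by $\rho^{|u|}$. Constants may depend on $\rho$ and $\delta$ unless they are called absolute. Asymptotics are for $\epsilon\to0$.

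The *ideal* players share $\lceil\epsilon^{-10}\rceil$ copies, whose indices we call *labels*. A question is a projective measurement on the labels, and an ideal player performs it. The ideal correlation is therefore $p(a,b|q,q')=\langle\Pi^q_a,\mathcal T\Pi^{q'}_b\rangle$. The question set consists of all measurements used in Sections 9 and 10, together with their Pauli conjugates. It is finite, and each question has at most $\epsilon^{-C}$ outcomes for an absolute constant $C$.

**Lemma 9.1.** Let $0<\delta<1/10$. For all sufficiently small $\eta>0$ and then all sufficiently small $\epsilon$, no strategy with shared randomness and $D\le\epsilon^{-3+7\delta}$ copies reproduces $p$ within total variation distance $\epsilon$ on every pair of questions.

### 9.1 The interference question

Let $m$ be a power of two in $[\frac12\epsilon^{-1+2\delta},\epsilon^{-1+2\delta}]$. For a power of two $n$ with $2\le n\le m$, let $M$ be the power of two in $[\pi\sqrt n,2\pi\sqrt n)$, and put $\theta=\pi/M$. Then $n\theta^2\le1$.

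Choose disjoint sets $S_1,\dots,S_m$ of $n$ labels, a Pauli axis $\sigma_l$ for each of their labels, and uniform signs $s_i$. Put
$$u_i=s_i\exp\Big(\mathrm i\theta\sum_{l\in S_i}\sigma_l\Big).$$
Then $u_i^M=1$, and $P_i=u_i^{M/2}=\pm\prod_{l\in S_i}\sigma_l$ is a parity.

We also use *logical* registers. These are three qubits $\mathsf C_1,\mathsf C_2,\mathsf F$, two index registers $\mathsf I,\mathsf J$ of dimension $m$, and a pointer of dimension $M$. On the pointer, let $\Lambda=\operatorname{diag}(e^{2\pi\mathrm ik/M})_k$ and $|\xi\rangle=\Lambda^\xi|{+}\cdots{+}\rangle$ for $\xi\in\mathbb Z_M$. The states with $\xi=0$ and $\xi=M/2$ are products of $X$ eigenstates.

Add $\lceil\log_2(1/\epsilon)\rceil$ syndrome qubits. Identify the logical and syndrome qubits with $O(\log(1/\epsilon))$ further *register labels* by a Clifford unitary. Under a random Clifford unitary, a fixed nontrivial Pauli error leaves the $Z$ values of all syndrome qubits unchanged with probability at most $\epsilon$ (cf. [BDSW96]). We can therefore fix one for which the noise causes a nontrivial undetected error with probability at most $\epsilon$.

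Let $w$ apply $u_i$ when $\mathsf F=0,\mathsf I=i$, and $u_j$ when $\mathsf F=1,\mathsf J=j$. Call the values $00,10,11$ of $\mathsf C_1\mathsf C_2$ the *modes* $\mathsf a,\mathsf b,\mathsf c$. Define a unitary $\mathcal G$, equal to the identity on the value $01$, by
$$\mathcal G_{\mathsf a}=\sum_\xi|\xi\rangle\langle\xi|\,w^{-\xi},\qquad\mathcal G_{\mathsf b}=w^{M/2},$$
$$\mathcal G_{\mathsf c}=\sum_{i,j}|ij\rangle\langle ij|\Big(\frac{P_i+P_j}2+\frac{P_i-P_j}2\big(|-\rangle\langle+|-|+\rangle\langle-|\big)_{\mathsf F}\Big).$$

The *interference question* asks Alice to measure the syndrome and apply $\mathcal G$. She then measures $\Lambda$, $Y_{\mathsf F}$, and $X$ on every qubit of $\mathsf C_1,\mathsf C_2,\mathsf I,\mathsf J$. The whole question is conjugated by a uniform Pauli string, which we suppress in the notation.

Her answer for $\Lambda$ is a measurement of $\mathcal U=\mathcal G^\dagger\Lambda\mathcal G$. This operator is $\Lambda w$ in mode $\mathsf a$ and $\Lambda$ otherwise. Direct calculation also gives $\mathcal G^\dagger O\mathcal G\,\Pi=O\,\Pi$ for each row of the following table.

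| Row | Projector $\Pi$ | Observable $O$ |
|---|---|---|
| 1 | mode $\mathsf a$, $\xi=0$ | $Y_{\mathsf F}$ |
| 2 | $\mathsf C_2=0$, $\xi=M/2$ | $X_{\mathsf C_1}$ |
| 3 | $\mathsf C_1=1$, $\mathsf F=+$ | $X_{\mathsf C_2}$ |
| 4 | mode $\mathsf c$ | $Y_{\mathsf F}$ |
| 5 | mode $\mathsf b$, $\mathsf F=0$ | any product of $X$'s on $\mathsf J$ |
| 6 | mode $\mathsf b$, $\mathsf F=1$ | any product of $X$'s on $\mathsf I$ |

### 9.2 Soundness

Suppose that a $D$-copy strategy with shared randomness $\omega$ reproduces $p$ within $\epsilon$. For one of its measurements, let $V=\sum_a|a\rangle\otimes\sqrt{A_a}$. A function of the answer acts as a diagonal operator on the answer register, which we denote with a hat.

We will assign to each $\omega$ and each label $l$ a physical qubit $h(l)$, together with three observables $O_{l,a}=v_{l,a}\cdot\vec\sigma$ on that qubit whose directions are orthonormal. Let $\iota$ be the linear map that sends a Pauli string on the labels to the corresponding product of the $O_{l,a}$, taken in label order.

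A set of labels is *clean* if its labels occupy distinct qubits and all their frames are positively oriented. On operators supported on a clean set, $\iota$ is a \*-homomorphism.

**Lemma 9.2.** After complex conjugating the strategy for some values of $\omega$, there is an assignment with $\Pr_\omega[h(l)=h(l')]=O(\epsilon)$ for all $l\ne l'$ and with the following property. For every $n$ and every choice of distinct labels and of axes, each quantity below has expectation at most $\epsilon^{1-\delta/2}$ for the interference question:

1. the indicator that the register labels are not clean;
2. $\|\hat\Lambda V-V\iota(\mathcal U)\|_2^2$;
3. on the event that they are clean, the maximum of $\|(\hat OV-V\iota(O))\iota(\Pi)\|_2^2$ over the table.

The proof is in Section 10.

*Proof of Lemma 9.1.* Draw all labels and axes independently and uniformly. The labels are distinct with probability $1-O(\epsilon^6)$. Let $\mu_q$ be the fraction of all labels assigned to qubit $q$. By Markov's inequality, we can fix $\omega$ so that $\sum_q\mu_q^2=O(\epsilon)$ and, for every $n$, the quantities in Lemma 9.2 are at most $\epsilon'=\epsilon^{1-\delta}$ with probability $1-o(1)$. Note that $m\epsilon'=o(1)$ and $D\le m^3$.

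**Finding collisions.** Put
$$\varphi(n)=n\sum_q\mu_q\min(1,mn\mu_q).$$
Then $\varphi(n)=O(n^2\epsilon^{2\delta})$ and $\varphi(2n)\le4\varphi(n)$. At least half of the mass lies on qubits with $\mu_q\ge1/(2D)$, so $\varphi(m)\ge\frac14$. With $c=1/100$, we can therefore choose a power of two $n\le m$ with $c\le\varphi(n)\le4c$.

This $n$ is $\Omega(\epsilon^{-\delta})$, and $n\mu_q\le\max(\varphi(n),1/m)\le4c$ for all $q$. The probability that some register label shares a qubit with a label of some $S_i$ is $O(\log(1/\epsilon)/n)=o(1)$.

Call one of the $mn$ set labels *shared* if another of them lies on the same qubit. Fix a position in $S_1$ and a qubit $q$. With probability at least $\frac14\mu_q\min(1,mn\mu_q)$, that position lies on $q$ and so does a position of another set.

Condition on this event and on the first such other position, say in $S_j$. The remaining positions are independent, and each has law at most $2\mu$. The probability that some further position of $S_1\cup S_j$ is shared is therefore at most
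$$4n\mu_q+8\varphi(n)\le48c<\tfrac12 .$$
Now sum over positions and qubits. With probability at least $c/8$, the set $S_1$ and some other set each have exactly one shared label, and these two labels lie on the same qubit.

Group the sets with exactly one shared label according to its qubit. This gives $\Omega(m)$ disjoint pairs in expectation. For each pair, the random axes make the two directions satisfy $|\cos|\le1/\sqrt2$ with probability at least $2/3$.

From now on write $u_i$ for $\iota(u_i)$, which is unitary, and put $P_i=u_i^{M/2}$. We can fix a question with the following properties.

- The register is clean and shares no qubit with the sets.
- The errors in Lemma 9.2 are at most $\epsilon'$.
- For $\Omega(m)$ disjoint pairs $(i,j)$, the operators $P_i,P_j$ are Hermitian and $\|[P_i,P_j]\|_2\ge\sqrt2$.

**Using the relations.** The physical space is the tensor product of the logical registers and a remaining space, on which the $u_i$ act. For a mode $\mathsf x$ and a state $f$ of $\mathsf F$, define an isometry on the remaining space by
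$$V^{\mathsf x}_{\xi,i,j,f}=\hat\Lambda^{-\xi}\hat X_{\mathsf I}^{\,i}\hat X_{\mathsf J}^{\,j}\,V|\mathsf x,\xi,i,j,f\rangle,$$
where $i,j$ are read as bit strings. All hatted operators commute. Errors below are squared $2$-norms, averaged over the free indices.

Item 2 of Lemma 9.2 gives, with error $O(\epsilon')$,
$$V^{\mathsf a}_{\xi,i,j,0}\approx V^{\mathsf a}_{\xi+1,i,j,0}u_i,\qquad V^{\mathsf a}_{\xi,i,j,1}\approx V^{\mathsf a}_{\xi+1,i,j,1}u_j,\qquad V^{\mathsf b}_{\xi,i,j,f}\approx V^{\mathsf b}_{\xi+1,i,j,f}.$$
Rows 1 and 2 give, with error $O(M\epsilon')$,
$$\hat YV^{\mathsf a}_{0,i,j,0}\approx\mathrm iV^{\mathsf a}_{0,i,j,1},\qquad\hat X_{\mathsf C_1}V^{\mathsf a}_{M/2,i,j,f}\approx V^{\mathsf b}_{M/2,i,j,f}.$$
Telescope from $0$ to $M/2$ in mode $\mathsf a$, and then from $M/2$ to $\xi$ in mode $\mathsf b$. With error $O(M^2\epsilon')=o(1)$,
$$V^{\mathsf b}_{\xi,i,j,0}P_i\approx\mathrm i\hat YV^{\mathsf b}_{\xi,i,j,1}P_j .$$

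Rows 3 and 4 give $(V^{\mathsf b}_{\xi,i,j,+})^\dagger\hat YV^{\mathsf b}_{\xi,i,j,+}\approx0$ with error $O(\epsilon')$, because $V$ is an isometry and $\langle+|Y|+\rangle=0$. Likewise $(V^{\mathsf b}_{\xi,i,j,0})^\dagger V^{\mathsf b}_{\xi,i,j,1}=0$ exactly. Rows 5 and 6 say that $V^{\mathsf b}_{\xi,i,j,0}$ is independent of $j$, and $V^{\mathsf b}_{\xi,i,j,1}$ is independent of $i$, with error $O(\epsilon')$.

By averaging, fix $\xi,i',j'$ so that $U_i=V^{\mathsf b}_{\xi,i,j',0}$ and $U'_j=V^{\mathsf b}_{\xi,i',j,1}$ satisfy
$$\mathbb E_{i,j}\Big[\|U_i^\dagger U'_j\|_2^2+\|(U_i+U'_j)^\dagger\hat Y(U_i+U'_j)\|_2^2\Big]=O(\epsilon'),\tag{7}$$
$$\mathbb E_{i,j}\|U_iP_i-\mathrm i\hat YU'_jP_j\|_2^2=o(1).\tag{8}$$
By (8), there is a single isometry $U$ with $U_iP_i\approx U$ and $\mathrm i\hat YU'_jP_j\approx U$, with average error $o(1)$ over $i$ and over $j$ respectively.

On our $\Omega(m)$ disjoint pairs, these two errors still average to $o(1)$, and the quantity in (7) averages to $O(m\epsilon')=o(1)$. Choose a pair for which all of them are $o(1)$. Then $U_i\approx UP_i$ and $U'_j\approx-\mathrm i\hat YUP_j$.

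The first term of (7) now gives $U^\dagger\hat YU\approx0$. The second term then gives $-\mathrm iP_iP_j+\mathrm iP_jP_i\approx0$. This contradicts $\|[P_i,P_j]\|_2\ge\sqrt2$. ∎

## 10 Certifying observables

This section proves Lemma 9.2. Norms are $2$-norms and include the expectation over $\omega$ and over any random choice of questions. The notation $\tilde O$ hides powers of $\log(1/\epsilon)$.

A *reading* $f$ is a question together with a complex function $\phi$ of its answer. We also write $f=\sum_a\phi(a)\Pi_a$ for its ideal operator. Its actual operator is $A_f=\sum_a\phi(a)A_a$ for Alice, and similarly $B_f$ for Bob. Its *defect* is
$$d(f)=\|\hat\phi V-V\iota(f)\|\ \ge\ \|A_f-\iota(f)\|.$$

### 10.1 Single qubits

The first step is a form of the noisy CHSH rigidity of Fu, Qin, Xu and Yao [FQXY25]. We prove the version that we need.

**Lemma 10.1.** For sufficiently small $\eta$, there is an assignment for which every $\pm1$-valued reading of a single-qubit Pauli operator has $d^2=O(\epsilon)$, for both players. Moreover, $\Pr[h(l)=h(l')]=O(\epsilon)$ for $l\ne l'$.

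*Proof.* Superscripts denote Pauli degree on the physical qubits. Checking each degree separately gives, for Hermitian $X,Y$,
$$\tfrac\rho2(\|X\|^2+\|Y\|^2)-\langle X,\mathcal TY\rangle+\eta\langle X^0,Y^0\rangle\ge\tfrac\rho8\|X-Y\|^2+\tfrac{\rho\eta}4\|X^{\ge2}\|^2.\tag{9}$$

Let $A_1,A_2$ be Alice's operators for two axes of a label, and let $B_\pm$ be Bob's operators for their bisectors. Put $C_{1,2}=(B_+\pm B_-)/\sqrt2$ and $s=\sum_j(\|A_j^0\|^2+\|C_j^0\|^2)$. The statistics give $\sum_j\langle A_j,\mathcal TC_j\rangle\ge2\rho-O(\epsilon)$. By (9), each of
$$1-\|A_j\|^2,\qquad1-\|B_\pm\|^2,\qquad\|A_j-C_j\|^2,\qquad\eta\|A_j^{\ge2}\|^2$$
is $O(\epsilon+\eta s)$, with absolute constants. So is $\|\{A_1,A_2\}\|^2$, since $\{C_1,C_2\}=B_+^2-B_-^2$.

The identity $\tau(A_1)=\tau(A_1(1-A_2^2))+\frac12\tau(A_2\{A_1,A_2\})$ now gives $s=O(\epsilon+\eta s)$. For small $\eta$, all these quantities are therefore $O(\epsilon)$.

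The degree-one part $\sum_qv_q\cdot\vec\sigma_q$ of $A_j$ has the spectral distribution of $\sum_q|v_q|x_q$. Apply Fact 2.3 for each $\omega$. It shows that $A_j$ is within squared distance $O(\epsilon)$ of a traceless single-qubit observable. Approximate anticommutation lets us take the three observables of a label on one qubit, with orthonormal directions, at a further cost $O(\epsilon)$.

For any reading $Y$ of the same Pauli operator by Bob, (9) gives $\|A_j-Y\|^2+1-\|Y\|^2=O(\epsilon)$. This bounds its squared defect. Exchanging the players covers all of Alice's readings.

Finally, the questions that measure axes of two labels jointly force $\|[O_{l,a},O_{l',b}]\|^2=O(\epsilon)$ for all $a,b$. If $h(l)=h(l')$, one of these commutators has norm $\Omega(1)$. ∎

### 10.2 Linear combinations

Let $r=C\log(1/\epsilon)$ for a large absolute constant $C$. A random reading is *admissible* if its law is invariant under Pauli conjugation, $|\phi|\le r$, and the Fourier weight of $f$ above degree $r$ is $O(\epsilon^2)$.

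Invariance makes distinct Fourier coefficients uncorrelated, so $\|\iota f\|=\|f\|$. Hence
$$d(f)^2=2\|f\|^2-2\operatorname{Re}\langle A_f,\iota f\rangle+\tilde O(\epsilon).\tag{10}$$

The next lemma certifies a new reading from old ones. Its error does not grow in proportion to the number of old errors.

**Lemma 10.2.** There is $K=\epsilon^{-O(\sqrt\eta)}$, with an absolute implied constant, such that the following holds. Let $f,f_1,\dots,f_R$ be admissible and jointly invariant. Suppose that $f=\sum_k\xi_kc_kf_k$ as operators, up to an error of norm $O(\epsilon)$. Here the $c_k$ are fixed reals with $\sum_kc_k^2=1$, and the signs $\xi_k$ are pairwise uncorrelated given $f_1,\dots,f_R$.

If $d(f_k)^2\le\vartheta$ for all $k$ and both players, where $\vartheta\ge\epsilon$, then $d(f)^2=\tilde O(K^2\vartheta+KR\epsilon)$ for both players.

*Proof.* Consider polynomials of degree at most $r$, with the supremum norm on $[0,1]$. By Chebyshev's extremal inequality, evaluation at $1/\rho$ has norm $K=e^{O(r\sqrt\eta)}$. By the Hahn–Banach theorem, $\mathcal T^{-1}$ therefore agrees up to degree $r$ with a signed mixture of depolarizing channels. This is a signed mixture $\nu$ of Pauli conjugations $f\mapsto f^z$, of total variation at most $K$.

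The labels of a string of weight at most $r$ lie on distinct qubits except with probability $\tilde O(\epsilon)$. Comparing Fourier coefficients gives
$$\Big\|\mathcal T\int\iota(f_k^z)\,d\nu(z)-\iota f_k\Big\|^2=\tilde O(K^2\epsilon).$$

Put $A'=\sum_k\xi_kc_kA_{f_k}$ and $B'=\sum_k\xi_kc_k\int B_{f_k^z}\,d\nu(z)$. The signs cancel all cross terms. Together with (10), this gives
$$\|A'-\iota f\|^2=O(\vartheta),\qquad\|\mathcal TB'-\iota f\|^2=\tilde O(K^2\vartheta),\qquad\operatorname{Re}\langle A',\iota f\rangle\ge\|f\|^2-\tilde O(\vartheta).$$

The number $\langle A_f-A',\mathcal TB'\rangle$ is a linear combination of observed correlators, of total weight $O(KR)$. Its ideal value is $\tilde O(K\epsilon)$, so its actual value is $\tilde O(KR\epsilon)$. By (10) and Cauchy–Schwarz,
$$d(f)^2\le\tilde O(\vartheta)+2|\langle A_f-A',\iota f\rangle|\le\tilde O\big(\vartheta+KR\epsilon+(d(f)+\sqrt\vartheta)K\sqrt\vartheta\big).$$
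Solving for $d(f)$ proves the bound for Alice. Bob's case is symmetric. ∎

The case $R=1$ transfers a bound from one reading of an operator to any other admissible reading of it. We call this *changing the question*.

### 10.3 Proof of Lemma 9.2

Let $\ell=\lceil8/\delta\rceil$, and let $R$ be a power of two with $\epsilon^{-1/\ell}\le R<2\epsilon^{-1/\ell}$. Call a quantity *small* if it is $\tilde O(\epsilon R^2K^{O(\ell)}\rho^{-r})$. For sufficiently small $\eta$, a small quantity is at most $\epsilon^{1-\delta/2}$.

Every chain of applications of Lemma 10.2 below has length $O(\ell)$, and each application has at most $R^2$ terms. All resulting squared defects are therefore small. Every question is conjugated by a uniform Pauli string.

**Pauli strings and orientation.** Measuring the factors of a string of weight at most $r$ separately gives a reading with $d^2=\tilde O(\epsilon)$. By changing the question, every reading of that string has small squared defect.

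Apply this to the joint measurement of $XX,YY,ZZ$ on two labels, whose three answers multiply to $-1$. It follows that the two frames have the same orientation, except with small probability. Complex conjugation preserves the statistics and reverses all orientations. We can thus make the first label positively oriented for every $\omega$. Any $O(r)$ labels are then clean, except with small probability. This proves item 1.

We also obtain a product rule. Let a Pauli string $P$ of weight at most $r$ and an admissible unitary $f$ be read from the same question. Then
$$d(fP)\le d(f)+d(P)+\|\iota(f)\iota(P)-\iota(fP)\|.\tag{11}$$
The square of the last term is small, by orthogonality of the Fourier coefficients and cleanliness.

**Sums.** For $S\subseteq S_i$, let $y_S=|S|^{-1/2}\sum_{l\in S}\sigma_l$. The random conjugation gives the summands independent signs. Read $y_S$ from its spectral measurement, clipped to $[-r,r]$. By Hoeffding's inequality, clipping changes it by $O(\epsilon^2)$ in norm.

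Split $S$ into at most $R$ equal parts with fresh random signs, and apply Lemma 10.2. After at most $\ell$ levels, the reading of $y=y_{S_i}$ has small squared defect.

**Exponentials.** The function $v\mapsto e^{\mathrm i\theta\sqrt n\,v}$ is $1$-Lipschitz. By functional calculus, the reading of $u_i$ has small squared error relative to $s_ie^{\mathrm i\theta\sqrt n\,\iota(y)}$. It remains to compare this operator with $\iota(u_i)$.

Up to the sign $s_i$, both are tensor products of $SU(2)$ factors over the physical qubits. The factors agree on a qubit that carries one label of $S_i$. On a qubit that carries $k\ge2$ labels, both factors are within mean squared distance $O(k^2\theta^4)$ of $1+\mathrm i\theta\sum_lO_l$, where the sum is over those labels. For the exponential this follows from the fourth moment of a random signed sum. For the ordered product it follows from the orthogonality of its multilinear expansion.

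Squared distances between tensor products of $SU(2)$ matrices are subadditive, because their normalized traces are real. The expected number of colliding pairs is $O(n^2\epsilon)$. The total squared distance is thus $O(\theta^4n^2\epsilon)=O(\epsilon)$, and $d(u_i)^2$ is small.

**Selection.** We certify $w_{\mathsf I}=\sum_i|i\rangle\langle i|_{\mathsf I}\,u_i$ by adding at most $\log_2R$ index bits at a time. Suppose that $b$ bits are added. Let $w_g$, for $g\in\{0,1\}^b$, be the operators already certified for the remaining bits. With fresh uniform signs $s'_g$ and a uniform shift $g_0$, the new operator has the law of
$$\sum_gs'_g\,|g+g_0\rangle\langle g+g_0|\,w_g=2^{-b}\sum_{g,v}s'_g(-1)^{v\cdot(g+g_0)}Z^vw_g .$$
Each $Z^vw_g$ is certified by changing to the joint measurement of $Z^v$ and $w_g$ and using (11). The $4^b$ signs are pairwise uncorrelated, so Lemma 10.2 applies. The same argument certifies $w_{\mathsf J}$.

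**Item 2.** Change to the question that jointly measures $w_{\mathsf I}$, $w_{\mathsf J}$, and $Z$ on $\mathsf C_1,\mathsf C_2,\mathsf F$ and on the pointer qubits. The operator $\Lambda^{-1}\mathcal U$ is a linear combination of $O(1)$ products of a Pauli string with $1$, $w_{\mathsf I}$ or $w_{\mathsf J}$. So its squared defect is small, by (11).

Up to a phase, $\Lambda=\prod_k(\cos\phi_k-\mathrm i\sin\phi_k\,Z_k)$ with $\phi_k=\pi2^k/M$. Multiply by these factors one at a time, using (11). Since $\prod_k(1+\phi_k)=O(1)$, the squared defect of $\mathcal U$ is small. Changing to the interference question proves item 2.

**Item 3.** Fix a row of the table. Its projector and observables are diagonal in a single logical product Pauli basis. Ask Bob to measure that basis and the syndrome, with ideal projectors $\Pi_b$.

For an answer $a$ to the interference question, let $Q_a\le\Pi$ project onto the basis states that contradict $a$ on some observable of the row. Call $(a,b)$ *bad* if the syndromes agree and $\Pi_b\le Q_a$. Ideally, a bad pair requires a nontrivial undetected error on the register. Its actual probability is therefore at most $2\epsilon$.

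Each bit of Bob's answer is a reading of a Pauli string. So on the clean event, his isometry $V'$ has small
$$\sum_b\big\||b\rangle\langle b|V'-V'\iota(\Pi_b)\big\|^2.$$
Apply $\|x+y\|^2\le2\|x\|^2+2\|y\|^2$ to the outcome amplitudes, for each physical error. This shows that $\sum_{\mathrm{bad}}\langle A_a,\mathcal T\iota(\Pi_b)\rangle$ is small on the clean event. Since $\mathcal T\iota(\Pi_b)\ge\rho^r\iota(\Pi_b)$, the same holds without $\mathcal T$.

Alice's syndrome bits are also readings of Pauli strings, so the terms with unequal syndromes have small total weight. Hence $\sum_a\tau(A_a\iota(Q_a))$ has small expectation on the clean event. For every observable $O$ of the row,
$$\|(\hat OV-V\iota(O))\iota(\Pi)\|_2^2\le4\sum_a\tau(A_a\iota(Q_a)).$$
This proves item 3. ∎
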